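\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Uniqueness of branched birational structures on\\ Oeljeklaus--Toma manifolds with one complex place\\ and on Inoue surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
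\maketitle

\begin{abstract}
An Oeljeklaus--Toma manifold with one complex place, of any dimension, has exactly one birational structure, the affine one. This remains true when the developing map is allowed to ramify, both for these manifolds and for all Inoue surfaces. The unramified case in dimension two is a theorem of ShengYuan Zhao. Uniqueness fails for some Oeljeklaus--Toma manifolds with several complex places.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
The surfaces $S^0$, $S^+$ and $S^-$ of Inoue \cite{Ino74} are compact quotients of $\HH\times\CC$ by solvable groups of affine maps. Oeljeklaus and Toma \cite{OT05} carried the first family over to higher dimension: a number field with $s\geq1$ real and $t\geq1$ complex places gives compact non-K\"ahler affine quotients of $\HH^s\times\CC^t$. Those with $t=1$ exist in every dimension $n\geq 2$, and for $n=2$ they are the surfaces $S^0$. They are exactly the Oeljeklaus--Toma manifolds which are locally conformally K\"ahler \cite{OT05,DV22}.

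On an Inoue surface, the affine structure is the only projective structure (Klingler \cite{Kli98}) and even the only birational structure (Zhao \cite{Zha19}). We remove two restrictions from Zhao's theorem: the dimension, and the local injectivity of the charts.

\begin{thm}\label{main}
Let $M=\Omega/\Gamma$, with $\Omega=\HH^{n-1}\times\CC$, be an Oeljeklaus--Toma manifold with one complex place or an Inoue surface. Let $X$ be a smooth projective variety of dimension $n$ and $\Hol:\Gamma\to\Bir(X)$ a homomorphism. Let $D:\Omega\dashrightarrow X$ be a meromorphic map of generic rank $n$ such that $D\circ\gamma=\Hol(\gamma)\circ D$ for all $\gamma\in\Gamma$. Then $D$ is the restriction of a birational map $\CC^n\dashrightarrow X$.

In particular, $M$ has no $(\Bir(X),X)$-structure unless $X$ is rational, and in that case it has only the one given by its affine structure.
\end{thm}

For Oeljeklaus--Toma manifolds we also determine the equivariant maps to varieties of smaller dimension.

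\begin{thm}\label{mainOT}
Let $M$ be an Oeljeklaus--Toma manifold with one complex place. Let $(X,\Hol,D)$ be as above, except that $X$ has dimension $m\leq n$ and $D$ has generic rank $m$. Then $D^*\CC(X)=\CC(z_j: j\in I)$ for some $I\subset\{1,\dots,n\}$.
\end{thm}

\begin{rmk}
A $(\Bir(X),X)$-structure is an atlas with values in smooth birational models of $X$ and with birational transition maps. It has an equivariant meromorphic developing map, and two structures coincide when their developing maps differ by a birational map \cite[\S2.2]{Zha19}. So the last sentence of Theorem \ref{main} follows from the first part. Such a developing map is locally birational, a property used repeatedly in \cite{Zha19}. Our $D$ may ramify, so Theorem \ref{main} is stronger in dimension two as well.
\end{rmk}

\begin{rmk}
The hypothesis $t=1$ cannot simply be dropped. Example \ref{counter} is an Oeljeklaus--Toma manifold with $t=4$ which has birational structures modelled on uncountably many pairwise non-birational varieties. We do not decide which manifolds with $t\geq2$ have a unique structure.
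\end{rmk}

\begin{rmk}
In dimension $n\geq3$, the closest result known to us is due to Biswas and Dumitrescu \cite{BD24}: for $t=1$, holomorphic geometric structures and Cartan geometries of algebraic type are locally homogeneous. Those structures are of finite order, whereas a birational structure is not. The proof in \cite{Zha19} rests on the classification of solvable subgroups of $\Bir(\PP^2)$ and on the dynamics of surface maps. No such classification is available in higher dimension, although Golota \cite{Gol26} has bounded the virtual derived length of polycyclic subgroups. Our proof uses neither Zhao's theorem nor Klingler's.
\end{rmk}

\paragraph{Plan and strategy.}
Section \ref{prelim} adapts to birational maps the method of Dinh and Sibony \cite{DS04} for commuting automorphisms. It gives a dichotomy for actions of $\ZZ^{n-1}$ in dimension at most $n$: either some direction has zero entropy, or degrees are governed by $n$ nef eigenclasses.

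Section \ref{OT} treats Oeljeklaus--Toma manifolds. There $\Gamma=A\rtimes U$, where $A$ is a lattice of translations and $U\cong\ZZ^{n-1}$. We use the dichotomy twice. Together with a Galois argument on cohomology classes of divisors, it shows that $A$ fixes no non-constant rational function on $X$. Together with the Hodge index theorem, it shows that $A$ has more than polynomially many elements of degree at most $L$. A dimension count then linearizes the action of $A$, and the theorem follows. Section \ref{Splus} treats the surfaces $S^\pm$.

\section{Preliminaries}\label{prelim}
Throughout, $X$ is a smooth complex projective variety of dimension $m\geq1$ and $H$ is a very ample divisor on $X$. The letter $C$ denotes positive constants.

\subsection{Degrees of birational transformations}
Let $\Gamma$ be a group with a homomorphism to $\Bir(X)$. A \emph{divisor over $X$} is an $\RR$-divisor on a smooth projective birational model of $X$, identified with its pull-backs to higher models (a Cartier b-divisor, cf.\ \cite{DF21}). The group $\Gamma$ acts on these by pull-back and preserves intersection numbers, nefness and effectivity. Put
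\[\deg\gamma=\gamma^*H\cdot H^{m-1}\geq1.\]
Write $x\preceq y$ if $x\cdot Z\leq y\cdot Z$ for every product $Z$ of $m-1$ nef divisors over $X$.

\paragraph{Three inequalities.}
All divisors in this paragraph are nef. Siu's theorem \cite[\S2.2]{Laz04} says that $y-x$ is big when $y^m>m\,x\cdot y^{m-1}$. Hence
\begin{equation}\label{siu}
(y^m)\,x\preceq m\,(x\cdot y^{m-1})\,y .
\end{equation}
As in \cite{Dan20}, this gives
\begin{equation}\label{submult}
\gamma^*H\preceq m\deg(\gamma)H,\quad \deg(\gamma\gamma')\leq m\deg\gamma\,\deg\gamma',\quad \deg(\gamma^{-1})\leq C(\deg\gamma)^{m-1}.
\end{equation}
The Khovanskii--Teissier inequality \cite[\S1.6]{Laz04} says that, for a product $Z$ of $m-r$ nef divisors,
\begin{equation}\label{KT}
(x_1\cdots x_r\cdot Z)^r\geq (x_1^r\cdot Z)\cdots(x_r^r\cdot Z).
\end{equation}
The third inequality is a known form of Ptolemy's inequality (cf.\ \cite{BHKL26}). Hu \cite{Hu26} uses Ptolemy's inequality to bound the degrees of the iterates of one map.

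\begin{lem}\label{ptolemy}
Let $Z$ be a product of $m-2$ nef divisors and write $(xy)=x\cdot y\cdot Z$. For nef $x,y,z,w$ put $p=(xy)(zw)$, $q=(xz)(yw)$ and $r=(xw)(yz)$. Then
\[p^2+(q-r)^2\leq 2p(q+r).\]
In particular $p\leq2(q+r)$, and $p=0$ implies $q=r$.
\end{lem}
\begin{proof}
By the Hodge index theorem, the Gram matrix of $x,y,z,w$ has at most one positive eigenvalue. This stays true when its non-negative diagonal is replaced by zero. The new matrix has trace zero, so its determinant $p^2+q^2+r^2-2pq-2pr-2qr$ is non-positive.
\end{proof}

\paragraph{Limit classes.}
Give the space of finite formal sums $\sum c_\gamma\,\gamma^*H$ the norm $\sum|c_\gamma|\deg\gamma$. By \eqref{submult}, the intersection form and each operator $\gamma^*$ are bounded. Fix a non-principal ultrafilter on the positive integers. Let $\cN$ be the space of bounded sequences of such sums, modulo those whose norm tends to zero along the ultrafilter. Let $\cN^+$ be the cone of classes of sequences with non-negative coefficients.

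The action of $\Gamma$ and the intersection form extend to $\cN$ by taking limits. A non-zero $x\in\cN^+$ satisfies $x\cdot H^{m-1}>0$. Define $\preceq$ on $\cN$ by testing against products of elements of $\cN^+$. The inequalities above pass to the limit, so they hold for elements of $\cN^+$.

\paragraph{Distorted elements.}
An element $g$ of a group is \emph{distorted} if the word length of $g^k$ in some finitely generated subgroup is $o(k)$.

\begin{thm}[Cantat--Cornulier]\label{CC}\leavevmode
\begin{enumerate}
\item \cite[\S\S3--5]{CC19} Let $A\subset\Bir(X)$ be a finitely generated abelian group of elements distorted in $\Bir(X)$. Then $A$ preserves a set of divisorial valuations of $\CC(X)$ which differs by a finite set from the set of prime divisors of $X$.
\item \cite[Theorem 1.1]{CC20} The powers of a distorted element of $\Bir(\PP^2)$ have bounded degree.
\end{enumerate}
\end{thm}

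\subsection{Commuting transformations}
Let $U\subset\Gamma$ be a subgroup identified with a lattice in $\RR^s$, $s\geq1$. The function $\log(m\deg u)$ is non-negative and subadditive on $U$. So $h(u)=\lim_k\frac1k\log\deg(u^k)$ extends to a non-negative sublinear function on $\RR^s$, and
\begin{equation}\label{growth}
\log\deg u=h(u)+o(|u|).
\end{equation}

\begin{prop}\label{dich}
If $m\leq s+1$, one of the following holds.
\begin{enumerate}
\item[(a)] There is $\tau_0\neq0$ in $\RR^s$ with $h(\tau_0)=h(-\tau_0)=0$.
\item[(b)] We have $m=s+1$ and $h=\max(\chi_1,\dots,\chi_m)$, where the $\chi_j$ are linear forms whose only linear relation is $\sum\chi_j=0$. There are $\theta_1,\dots,\theta_m\in\cN^+$ with $\theta_1\cdots\theta_m=1$ and $u^*\theta_j=e^{\chi_j(u)}\theta_j$ for all $u\in U$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that (a) fails. By \eqref{submult}, $h(-\tau)\leq(m-1)h(\tau)$, so $h>0$ away from the origin. Thus $h$ is the support function of a compact convex set $\Delta$ with non-empty interior. This set is the closed convex hull of its exposed points.

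\emph{Each exposed point $\chi$ has an eigenclass.} There is a point $\tau_1$ at which $h$ is differentiable with differential $\chi$, and $h(\tau_1)=\chi(\tau_1)$. Given $0<\epsilon<1$, choose $\delta>0$ such that $0\leq h-\chi\leq\epsilon\delta/2$ on the ball of radius $2\delta$ about $\tau_1$. For large $k$ put
\[x=\sum_{|u-k\tau_1|\leq k\delta}e^{-\chi(u)-\epsilon|u-k\tau_1|}\,u^*H .\]
By \eqref{growth}, the term closest to $k\tau_1$ gives $\|x\|\geq e^{-o(k)}$. Let $w$ belong to a fixed basis of $U$. The coefficients of $w^*x$ and $e^{\chi(w)}x$ agree up to a factor $1+O(\epsilon)$, except for $O(k^s)$ terms at bounded distance from the boundary sphere. Each of these has norm at most $e^{-k\epsilon\delta/2+o(k)}$. Hence $\|w^*x-e^{\chi(w)}x\|\leq C\epsilon\|x\|$ for large $k$. Letting $\epsilon\to0$, the sums $x/\|x\|$ define a non-zero element of $\cN^+$ with character $e^\chi$.

\emph{Products of eigenclasses do not vanish.} Let $\theta_1,\dots,\theta_j$, $j\leq m$, be attached to distinct exposed points $\chi_1,\dots,\chi_j$. We show by induction that $\theta_1\cdots\theta_j\cdot H^{m-j}>0$; the case $j=1$ is clear. Suppose that this number vanishes. Put $\Theta=\theta_1\cdots\theta_{j-2}$ and fix $u\in U$. We have $H\preceq Cu^*H\preceq C^2H$, so replacing factors $H$ by $u^*H$ does not affect the vanishing of a product. For $y_i\in\{H,u^*H\}$, both terms of the ratio
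\[\frac{\Theta\cdot\theta_{j-1}\cdot y_0\cdots y_{m-j}}{\Theta\cdot\theta_{j}\cdot y_0\cdots y_{m-j}}\]
are therefore positive. By the case $p=0$ of Lemma \ref{ptolemy}, applied to $\theta_{j-1},\theta_j,H,u^*H$, changing one $y_i$ does not change the ratio. But by invariance, changing all the $y_i$ from $H$ to $u^*H$ multiplies it by $e^{\chi_j(u)-\chi_{j-1}(u)}$. So $\chi_j=\chi_{j-1}$, a contradiction.

By invariance of the intersection form, any $m$ distinct exposed points now have sum zero. So there are at most $m$ exposed points. There are at least $s+1$, because $\Delta$ has non-empty interior. Hence $m=s+1$ and $\Delta$ is a simplex, and (b) holds after rescaling $\theta_1$.
\end{proof}

In case (b) we put $\theta=\sum\theta_j$ and, for $x\in\cN^+$, $[x]_k=x\cdot\prod_{l\neq k}\theta_l$. Since $\theta^m>0$, \eqref{siu} gives $H\preceq C\theta\preceq C^2H$.

\begin{lem}\label{coord}
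In case (b), every $x\in\cN^+$ satisfies $x\cdot\theta^{m-1}=(m-1)!\sum_k[x]_k$ and, for each $j$,
\[[x]_j\,\theta_j\preceq c\Big(x+\sum_{l\neq j}[x]_l\,\theta_l\Big),\qquad c=(m+1)^{m-1}.\]
\end{lem}
\begin{proof}
A monomial of degree $m$ in the $\theta_l$ with a repeated factor has a non-trivial character, so it vanishes. As $x\preceq C\theta$, so does the product of $x$ with a monomial of degree $m-1$ having a repeated factor. This gives the first formula.

For the second we may assume $[x]_j>0$. Take $t_j=[x]_j$ and $t_l>[x]_l$ for $l\neq j$. Put
\[y=\sum_l t_l\theta_l,\qquad y'=x+\sum_{l\neq j}t_l\theta_l,\qquad P=m!\,t_1\cdots t_m.\]
Then $y^m=P$ and $x\cdot y^{m-1}\leq P$. So $x\preceq my$ by \eqref{siu}, and $y'\preceq(m+1)y$. It follows that $t_j\theta_j\cdot y'^{\,m-1}\leq cP/m$. Since $y'^{\,m}\geq P$, \eqref{siu} gives $t_j\theta_j\preceq cy'$. Let $t_l$ tend to $[x]_l$.
\end{proof}

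\begin{lem}\label{vertex}
Assume (b). Let $\Phi$ be a linear form on divisors over $X$ which vanishes on principal divisors and is non-negative on effective ones. Suppose that $\Phi(H)>0$ and that $\Phi\circ u^*=e^{\chi(u)}\Phi$ for a linear form $\chi$ and all $u\in U$. Then $\chi$ is one of the $\chi_j$.
\end{lem}
\begin{proof}
The form $\Phi$ is non-negative on big divisors. By Siu's theorem,
\[(y^m)\Phi(x)\leq m(x\cdot y^{m-1})\Phi(y)\]
for nef and big $x,y$. In particular $0\leq\Phi(\gamma^*H)\leq C\deg\gamma$. So $\Phi$ extends to $\cN$, and the inequality holds on $\cN^+$. With $x=H$ and $y=\theta$ it gives $\Phi(\theta_j)>0$ for some $j$. Applying $u^*$, we get $\chi=\chi_j$.
\end{proof}

\subsection{Equivariant meromorphic maps}
Let $\Gamma$ act holomorphically on $\Omega=\HH^{n-1}\times\CC$. A \emph{triple} $(X,\Hol,D)$ consists of $X$, a homomorphism $\Hol:\Gamma\to\Bir(X)$, and an equivariant meromorphic map $D:\Omega\dashrightarrow X$ of generic rank $m=\dim X$.

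We identify $\CC(X)$ with the $\Gamma$-invariant field $F=D^*\CC(X)$ of meromorphic functions on $\Omega$. Every invariant subfield of $F$ strictly containing $\CC$ is finitely generated, and each of its smooth projective models gives a new triple. Since $D$ is holomorphic outside a set of codimension two, divisors over $X$ pull back to divisors on $\Omega$. This operation is equivariant and preserves effective and principal divisors.

Embed $X$ by $|H|$ and let $\omega$ be the Fubini--Study form. As $\Omega$ is convex, $D$ lifts to a vector $\mathbf D$ of holomorphic functions without common divisor. Put
\[T_D=D^*\omega=dd^c\log\|\mathbf D\|.\]

\begin{lem}\label{mass}
For each compact $B\subset\Omega$, the mass of $\gamma^*T_D$ on $B$ is at most $C_B\deg\gamma$ for all $\gamma\in\Gamma$.
\end{lem}
\begin{proof}
The map $\Hol(\gamma)$ is given by a linear system on $X$ whose members have degree $L=\deg\gamma$. Let $Z$ be a member and $\pi:X\to\PP^m$ a finite linear projection. Then $Z\leq\pi^*\pi_*Z\in|LH|$. So $\Hol(\gamma)$ is given by sections $P_i$ of $LH$.

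Scale the $P_i$ so that the $\omega$-plurisubharmonic function $\varphi_\gamma=\frac1{2L}\log\sum\|P_i\|^2$ has supremum $0$. Such functions form a bounded set in $L^1(X)$ \cite{GZ05}. The functions
\[\psi_\gamma=\varphi_\gamma\circ D+\log\|\mathbf D\|\]
extend to plurisubharmonic functions on $\Omega$, bounded above by $\log\|\mathbf D\|$. They are bounded in $L^1$ on a small ball where $D$ is a submersion. Hence they are bounded in $L^1_{\rm loc}(\Omega)$, and the currents $dd^c\psi_\gamma$ have uniformly bounded mass on $B$. Finally, $L\,dd^c\psi_\gamma-\gamma^*T_D$ is the current of integration on an effective divisor.
\end{proof}

\section{Oeljeklaus--Toma manifolds with one complex place}\label{OT}
\subsection{Description}
Let $K$ be a number field with real embeddings $\sigma_1,\dots,\sigma_s$, $s\geq1$, and one pair of non-real embeddings $\sigma_n,\bar\sigma_n$, where $n=s+1$. It has degree $n+1$, and we view it inside $V=\RR^s\times\CC$. Let $A\subset K$ be a lattice of $V$. Let $U$ be a finite index subgroup of the group of totally positive units, with $UA=A$. The group $\Gamma=A\rtimes U$ acts on $\Omega=\HH^s\times\CC$ by
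\[z_j\mapsto\sigma_j(u)z_j+\sigma_j(a),\qquad j=1,\dots,n,\]
and $M=\Omega/\Gamma$. In \cite{OT05}, $A$ is the ring of integers. Allowing other lattices includes all Inoue surfaces of type $S^0$, and lets us replace $A$ by $NA$ for any integer $N\geq1$.

Conjugating the translation $a$ by $u$ gives the translation by the product $u\cdot a\in K$. By Dirichlet's theorem, $u\mapsto(\log\sigma_j(u))_{j\leq s}$ identifies $U$ with a lattice in $\RR^s$. If $\Sigma$ is the sum of the coordinates on $\RR^s$, then $|\sigma_n(u)|^2=e^{-\Sigma(u)}$. The following facts are classical.

\begin{lem}\label{arith}
Some $u\in U$ generates the field $K$. The projection of $A$ to $\RR^s$ is dense. The word length in $\Gamma$ of $a\in A$ is $O(\log(2+|a|))$.
\end{lem}
\begin{proof}
The finitely many proper subfields of $K$ have unit rank at most $(n+1)/2-1<s$, which gives the first assertion. A non-trivial character of $V/A$ has the form $\exp(2\pi i\Tr(\xi\,\cdot))$ with $\xi\in K^*$, so it is non-trivial on the factor $\CC$. This gives the second. The third is the usual exponential distortion of $A$ in $A\rtimes\langle u\rangle$, for a unit $u$ with no conjugate of modulus one.
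\end{proof}

\paragraph{Periodic currents.}
The manifold $\overline M=\Omega/A$ is the product of the torus $V/A$ with $\RR_{>0}^s$, which has coordinates $y_j=\operatorname{Im}z_j$. So $H^2(\overline M,\CC)$ has a basis $\sigma\wedge\sigma'$ indexed by pairs of distinct embeddings of $K$. For a closed real $2$-current or a divisor $T$ on $\overline M$, let $\Phi(T)$ be the coefficient of $i\,\sigma_n\wedge\bar\sigma_n$ in its class $[T]$. Then
\begin{equation}\label{Phi}
\Phi(u^*T)=e^{-\Sigma(u)}\Phi(T).
\end{equation}

Let $T$ be closed and positive of type $(1,1)$. Average it over $V/A$. Then average its pull-backs by the dilations $z\mapsto(t_1z_1,\dots,t_sz_s,z_n)$, using a fixed smooth probability density with compact support in $\RR_{>0}^s$. This operation commutes with $U$ and produces a smooth closed semipositive form
\[\overline T=i\sum_{j,k\leq n}g_{jk}(y)\,dz_j\wedge d\bar z_k .\]
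A closed $V$-invariant current is a constant form on $V$ plus the differential of a $V$-invariant current. The dilations multiply each $\sigma\wedge\sigma'$ by a positive number and fix $\sigma_n\wedge\bar\sigma_n$. So the restriction of $\overline T$ to a torus $\{y=\text{const}\}$ is independent of $y$, and its coefficients are positive multiples of those of $[T]$. In particular $g_{nn}=\Phi(T)$. Since $|g_{jk}|^2\leq g_{jj}g_{kk}$, we also get:
\begin{equation}\label{edge}
\text{if $\sigma_j\wedge\sigma_k$ or $\sigma_j\wedge\bar\sigma_k$ occurs in $[T]$, then }\inf_y g_{jj}g_{kk}>0.
\end{equation}

\begin{lem}\label{periodic}
Every non-zero effective divisor $Z$ on $\overline M$ has $\Phi(Z)>0$. A finite dimensional $U$-invariant space of meromorphic functions on $\overline M$ contains only constants.
\end{lem}
\begin{proof}
We have $\Phi(Z)=g_{nn}\geq0$. If equality holds, the coefficient of $i\,dz_n\wedge d\bar z_n$ in the current of integration on $Z$ vanishes, so $Z$ is tangent to $\partial/\partial z_n$. It then lifts to $Z'\times\CC$, where $Z'\subset\HH^s$ is a hypersurface, invariant under $\RR^s$ by Lemma \ref{arith}. But no hypersurface contains a translate of $\RR^s$.

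For the second assertion, the union of the poles is a $U$-invariant divisor, so it is empty by \eqref{Phi}. A holomorphic function on $\overline M$ is bounded on each torus, hence independent of $z_n$. It is then invariant under $\RR^s$, hence constant.
\end{proof}

\subsection{Proof of Theorem \ref{mainOT}}
Fix a triple $(X,\Hol,D)$ with $1\leq m\leq n$. Since $n=s+1$, Proposition \ref{dich} applies. Each statement below is proved for all lattices and all triples, so it remains available after replacing $A$ by $NA$ or changing the model $X$.

\subsubsection{The translations fix no rational function}

\begin{prop}\label{noinv}
For every $N\geq1$, the only elements of $F$ fixed by $NA$ are the constants.
\end{prop}
\begin{proof}
Suppose not. Replace $A$ by $NA$ and $F$ by the fixed field. We obtain a triple with $m\geq1$ for which $D$ is defined on $\overline M$. The current $T=T_D$ descends to $\overline M$. It is cohomologous to the pull-back of a hyperplane section through a point of the image of $D$. So $[T]$ is rational, and $\Phi(T)>0$ by Lemma \ref{periodic}.

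Join two embeddings $\sigma,\sigma'$ by an edge if $\sigma\wedge\sigma'$ occurs in $[T]$. As $[T]$ is rational, this graph is invariant under $\operatorname{Aut}(\CC)$, which is transitive on the vertices. It contains the edge $\{\sigma_n,\bar\sigma_n\}$, so it is regular of positive valency. Multiply \eqref{edge} over all edges. Since $g_{nn}$ is constant, we get
\begin{equation}\label{lower}
\inf_y\, g_{11}\cdots g_{ss}>0.
\end{equation}
By Lemma \ref{mass}, the coefficients of $u^*\overline T=\overline{u^*T}$ are $O(\deg u)$ on compact sets. With \eqref{growth} this gives, for $y=(e^{\tau_1},\dots,e^{\tau_s})$,
\begin{equation}\label{upper}
y_j^2\,g_{jj}(y)\leq Ce^{h(\tau)+o(|\tau|)},\qquad j\leq s.
\end{equation}

\emph{Case (b) of Proposition \ref{dich}.} By \eqref{Phi} and Lemma \ref{vertex}, applied to $\Phi\circ D^*$, we may assume $\chi_n=-\Sigma$. Choose $\tau$ with $\chi_1(\tau)=\dots=\chi_s(\tau)=1$. Then $\Sigma(\tau)=s$ and $h(\tau)=1$. But \eqref{lower} and \eqref{upper} imply $2\Sigma\leq sh$, a contradiction.

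\emph{Case (a).} Normalize $\tau_0$ so that its coordinates lie in $[-1,1]$ and $\tau_{0,j}=1$ for some $j$. Let $\sigma'$ be a neighbour of $\sigma_j$. If $\sigma'$ were non-real, then $\inf g_{jj}>0$, which contradicts \eqref{upper} along $\RR_{>0}\tau_0$. So $\sigma'=\sigma_k$ with $k\leq s$, and $\inf g_{jj}g_{kk}>0$. Now \eqref{upper} gives $\tau_{0,j}+\tau_{0,k}\leq0$, that is, $\tau_{0,k}=-1$.

Since $\overline T$ is closed, $(\operatorname{Re}g_{pq})_{p,q\leq s}$ is the Hessian of a convex function $\phi$ on $\RR_{>0}^s$. Let $R=e^r\to\infty$, and consider the points $y=e^\tau$ with
\[\tau\in[-r,r]\,\tau_0+[0,\log4]^s.\]
At these points $|y_py_q\,\partial_p\partial_q\phi|\leq R^{o(1)}$ by \eqref{upper}. Integrate from $\tau=0$, first along $\RR\tau_0$, where each $y_p$ is monotone, and then along a bounded segment. This gives $|\partial_p\phi|\leq R^{o(1)}\max(1,1/y_p)$, so $|y_p\partial_p\phi|\leq R^{1+o(1)}$. A second integration gives $|\phi|\leq R^{1+o(1)}$.

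This bound holds in particular on the two boxes $\prod_p e^{\pm r\tau_{0,p}}[1,4]$. By convexity, $\phi\leq R^{1+o(1)}$ on their half-sum
\[Q=\prod_p\cosh(r\tau_{0,p})\,[1,4].\]
Also $\phi\geq-CR$ on $Q$, since $\phi$ lies above an affine function. The sides of $Q$ in the directions $j$ and $k$ have length at least $R$. If a convex function on such an interval has oscillation at most $R^{1+o(1)}$, its second derivative has mean at most $R^{-1+o(1)}$ on the middle third. So the mean of $g_{jj}+g_{kk}$ on $\prod_p\cosh(r\tau_{0,p})[2,3]$ tends to $0$. This contradicts $\inf g_{jj}g_{kk}>0$.
\end{proof}

\begin{cor}\label{forms}
Let $N\geq1$.
\begin{enumerate}
\item A rational $1$-form on $X$ fixed by $NA$ pulls back to a form with constant coefficients.
\item If $f\in F^*$ and $a^*f\in\CC^*f$ for all $a\in NA$, then $f$ is constant.
\item We have $H^1(X,\QQ)=0$.
\end{enumerate}
\end{cor}
\begin{proof}
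1. Invariant forms which are independent over $\CC$ are independent over $F$: a shortest relation with one coefficient equal to $1$ has invariant, hence constant, coefficients. So the invariant forms make up a finite dimensional space, which is preserved by $U$. Apply Lemma \ref{periodic} to the span of the coefficients of their pull-backs.

2. Part 1 applied to $df/f$ shows that $f$ is a multiple of $e^\xi$ for a linear form $\xi$. The field $K=\QQ[U]$ acts diagonally on linear forms. So if $\xi\neq0$, some $n+1$ of the forms $\xi\circ u$ are independent over $\QQ$. Their exponentials lie in $F$ and are algebraically independent, which contradicts $m\leq n$.

3. The group $\Bir(X)$ acts on the Hodge structure $H^1(X,\ZZ)$. By Lemma \ref{arith}, the powers of each $a\in A$ have polynomially growing norm there. By Kronecker's theorem, some $NA$ acts unipotently. If $H^1(X,\QQ)\neq0$, the part $W$ fixed by this subgroup is a non-zero $U$-invariant Hodge substructure.

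Take $u\in U$ generating $K$. By part 1, the eigenvalues of $u^*$ on $W^{1,0}$ are simple and belong to $\{\sigma_1(u),\dots,\sigma_n(u)\}$. So the characteristic polynomial of $u^*$ on $W$ is the $e$-th power of the minimal polynomial of $u$, for some $e\geq1$. The real root $\sigma_1(u)$ has even multiplicity, while $\sigma_n(u)$ has multiplicity at most one. This is absurd.
\end{proof}

\subsubsection{Many translations have small degree}
This part does not use $D$. By Lemma \ref{arith} and \eqref{submult}, there is $\rho>0$ with
\begin{equation}\label{poly}
\deg a\leq C(1+|a|)^\rho,\qquad a\in A.
\end{equation}

\begin{lem}\label{direction}
There is $\tau_0\neq0$ in $\RR^s$ with the following property. If $u_r\in U$ is a point closest to $r\tau_0$, then $\deg(u_r\cdot a)\leq e^{o(r)}\deg a$ as $r\to+\infty$, uniformly in $a\in A$.
\end{lem}
\begin{proof}
In case (a) of Proposition \ref{dich} this follows from \eqref{submult} and \eqref{growth}. In case (b), put $\mu_{jk}(a)=[a^*\theta_j]_k$. By Lemma \ref{coord} and invariance of the intersection form,
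\begin{equation}\label{mu}
\deg a\asymp\sum_{j,k}\mu_{jk}(a),\qquad \mu_{jk}(u\cdot a)=e^{\chi_j(u)-\chi_k(u)}\mu_{jk}(a).
\end{equation}
We show that the matrices $\mu(a)$ are simultaneously triangular.

Let $J$ be a non-empty set of indices such that $\mu_{lk}\equiv0$ whenever $l\notin J$ and $k\in J$. We claim that some $j\in J$ has $\mu_{jk}\equiv0$ for all $k\in J\setminus\{j\}$. Otherwise, for each $j\in J$ there are $k=k(j)\in J\setminus\{j\}$ and $a_j\in A$ with $\mu_{jk}(a_j)>0$. Replace $a_j$ by $u\cdot a_j$, where $\chi_j(u)-\chi_l(u)$ is large for all $l\neq j$. With $c$ as in Lemma \ref{coord}, we may then assume
\[\mu_{jk}(a_j)\geq4c,\qquad \mu_{lk}(a_j)\leq\frac{\mu_{jk}(a_j)}{2cm}\quad(l\neq j).\]
Let $x\in\cN^+$. Choose $j\in J$ with $[x]_j=\max_{l\in J}[x]_l$, and let $k=k(j)$. Apply $a_j^*$ and then $[\,\cdot\,]_k$ to the inequality of Lemma \ref{coord}:
\begin{align*}
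[x]_j\,\mu_{jk}(a_j)&\leq c\,[a_j^*x]_k+c\sum_{l\in J\setminus\{j\}}[x]_l\,\mu_{lk}(a_j)\\
&\leq c\,[a_j^*x]_k+\tfrac12[x]_j\,\mu_{jk}(a_j).
\end{align*}
So $a_j^*$ at least doubles $\max_{l\in J}[x]_l$. Start from $x=\theta$ and repeat this $p$ times. We get $a\in A$ with $|a|=O(p)$ and $\deg a\geq2^p/C$. This contradicts \eqref{poly} and proves the claim.

The set $J\setminus\{j\}$ has the same property as $J$. Start from the set of all indices, and number the indices in the order in which they are removed. Then $\mu_{jk}\equiv0$ for $k>j$. By \eqref{mu}, any $\tau_0$ with $\chi_1(\tau_0)>\dots>\chi_m(\tau_0)$ has the required property.
\end{proof}

The next lemma says that degrees in $A$ are far from multiplicative. The functions $P_r$ in its proof play the role of the quasi-nef sequences of D.-Q.~Zhang \cite{Zhang09}.

\begin{lem}\label{sums}
There is a constant $C_0$ with the following property. If $L\geq2$, $p\geq0$ and $b_1,\dots,b_{2^p}\in A$ satisfy $m\deg b_i\leq L$, then
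\[\deg(b_1+\dots+b_{2^p})\leq L^{C_0(p+1)^m}.\]
\end{lem}
\begin{proof}
For $r=m,\dots,1$ we construct a symmetric function $P_r$ on $A^r$ such that:
\begin{itemize}
\item $P_r$ is invariant under simultaneous translation of its variables, and $P_r(0,\dots,0)=1$;
\item $P_r$ is a pointwise limit of functions $a_1^*H\cdots a_r^*H\cdot Z$, where $Z$ is a positive multiple of a product of $m-r$ nef divisors.
\end{itemize}
Such a function satisfies $P_r\geq1$ by \eqref{KT}. By \eqref{submult}, it also satisfies $P_r(a,\cdot)\leq m\deg(a)P_r(0,\cdot)$.

Take $P_m=a_1^*H\cdots a_m^*H/H^m$. Given $P_r$ with $r\geq2$, consider
\[Q_\epsilon=c_\epsilon\sum_{b\in A}e^{-\epsilon|b|}P_r(b,\cdot),\]
where $c_\epsilon$ is chosen so that $Q_\epsilon(0,\dots,0)=1$. The series converges by \eqref{poly}, and $Q_\epsilon(a_2,\dots,a_r)\leq\prod_i(m\deg a_i)$. Translating all variables by $a$ changes $Q_\epsilon$ by a factor between $e^{-\epsilon|a|}$ and $e^{\epsilon|a|}$. So we can take for $P_{r-1}$ a pointwise limit of $Q_\epsilon$ along a sequence $\epsilon\to0$.

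Apply Lemma \ref{ptolemy} to $a^*H,a'^*H,e^*H,b^*H$, sum over $b$ with the weights above, and pass to the limit. For $a,a',e\in A$ and $\mathbf a\in A^{r-2}$ we get
\begin{multline}\label{pivot}
P_r(a,a',\mathbf a)P_{r-1}(e,\mathbf a)\\ \leq2P_r(a,e,\mathbf a)P_{r-1}(a',\mathbf a)+2P_r(a',e,\mathbf a)P_{r-1}(a,\mathbf a).
\end{multline}

Call $a_0,\dots,a_{2^p}$ a \emph{chain} if $m\deg(a_i-a_{i-1})\leq L$ for all $i$. Let $\nu_r(p)$ be the supremum of $P_r$ on tuples whose entries belong to one such chain. Then $\nu_1(p)=1$ and $\nu_r(0)\leq L^r$.

Let $p\geq1$ and let $e$ be the middle term of a chain. As long as a tuple has two entries different from $e$, \eqref{pivot} lets us replace one of them by $e$, at the cost of a factor $4\nu_{r-1}(p)$. After at most $r-1$ steps the tuple lies in one half of the chain. Hence
\[\nu_r(p)\leq(4\nu_{r-1}(p))^{r-1}\nu_r(p-1).\]
By induction on $r$, $\log\nu_r(p)\leq C(p+1)^{r-1}\log L$, with $C$ depending only on $m$. To conclude, note that $\deg(a_{2^p}-a_0)=H^m\,P_m(a_{2^p},a_0,\dots,a_0)$.
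\end{proof}

Put $A(L)=\{a\in A:\deg a\leq L\}$.

\begin{prop}\label{many}
Let $v:A\to\RR$ be a non-zero homomorphism. There is no $d$ such that $v(A(L))$ has $O(L^d)$ elements as $L\to\infty$.
\end{prop}
\begin{proof}
After composing with a surjection $v(A)\to\ZZ$, we may assume that $v$ has integer values. Then $v=\Tr(\xi\,\cdot)$ with $\xi\in K^*$. If $(e_i)$ is a basis of $A$, the function $x\mapsto\max_i|v(xe_i)|$ is a norm on $V$.

The unit $u_r$ of Lemma \ref{direction} has norm $\asymp e^{\lambda r}$ in $V$, where
\[\lambda=\max\big(\tau_{0,1},\dots,\tau_{0,s},-\Sigma(\tau_0)/2\big)>0.\]
So for large $R=e^{\lambda r}$ we can choose $b_R$ among the $u_r\cdot e_i$ such that
\[|v(b_R)|\asymp R,\qquad \deg(jb_R)\leq R^{o(1)}(1+j)^\rho\quad\text{for all integers } j\geq0.\]
Fix $p$, and let the integer $B$ tend to infinity. Consider the sums
\[\sum_{i=1}^{2^p}j_i\,b_{B^{2i}},\qquad 0\leq j_i<B.\]
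For large $B$, their images under $v$ are distinct, and each summand has degree at most $B^{\rho+1}/m$. By Lemma \ref{sums}, $v$ takes at least $B^{2^p}$ values on $A(L)$ for $L=B^{C_0(\rho+1)(p+1)^m}$. Since $2^p/(p+1)^m$ is unbounded, the proposition follows.
\end{proof}

\begin{cor}\label{orbit}
Let $A$ act on a set, and let $x$ be a point such that $A(L)\,x$ has $O(L^d)$ elements for some $d$. Then some $NA$ fixes $x$.
\end{cor}
\begin{proof}
Otherwise some non-zero $v:A\to\ZZ$ vanishes on the stabilizer of $x$, and then $v(a)$ is determined by $ax$.
\end{proof}

\subsubsection{Linearization}
The proof of the next proposition combines a dimension count, of the kind used by Urech \cite{Ure18} for polynomial automorphisms, with a compactness argument of Bieri and Strebel \cite{BS80}.

\begin{prop}\label{linear}
For some $N$, the action of $NA$ is birationally conjugate to an action by projective linear maps on a subvariety of a projective space.
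\end{prop}
\begin{proof}
The elements of $A$ are distorted by Lemma \ref{arith}. Blow up $X$ so that all valuations in the invariant set of Theorem \ref{CC}(1) are prime divisors of $X$. Let $E_1,\dots,E_l$ be the remaining prime divisors of $X$. Put $E=\sum E_j$ and $Y=X\setminus E$. Then $A$ permutes the prime divisors of $Y$. We write $a^\circ$ for the resulting action on divisors, so that $\dv_Y(a^*f)=a^\circ\dv_Yf$.

An effective divisor $Z$ on $Y$ is bounded above by a member of some $|kH|$. So the closure $\overline{a^\circ Z}$ in $X$ has degree at most $k\deg a$. By Corollary \ref{forms}(3), $\Pic(X)$ is finitely generated. The degree bounds the norm of an effective class, so
\begin{equation}\label{class}
\big\|[\overline{a^\circ Z}]\big\|=O(\deg a)\quad\text{in }\Pic(X)\otimes\RR.
\end{equation}

\emph{Units.} Let $f$ be an invertible regular function on $Y$. Then $\dv_X(a^*f)$ is supported on $E$. Writing $f$ as a quotient of two sections of some $kH$, we see that its coefficients are $O(\deg a)$. By Corollary \ref{orbit}, some $NA$ fixes $f$ modulo $\CC^*$. So $f$ is constant by Corollary \ref{forms}(2). It follows that the classes $[E_j]$ are linearly independent in $\Pic(X)\otimes\RR$.

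\emph{A projective representation.} Take $H$ effective. By \eqref{class} and Corollary \ref{orbit}, after replacing $A$ by some $NA$, the class of $H|_Y$ in $\Pic(Y)$ is fixed by $A$. Choose $\varphi_a\in F^*$ with $\dv_Y\varphi_a=a^\circ H|_Y-H|_Y$. It is unique up to a scalar. The operators $S_af=\varphi_a\,a^*f$ preserve $W=H^0(Y,H)\subset F$ and satisfy $S_aS_b\in\CC^*S_{a+b}$.

Fix $f\in W\setminus\{0\}$ and put $Z=\dv_Yf+H|_Y$. Then
\[\dv_X(S_af)+H=\overline{a^\circ Z}+\sum_j k_j(a)E_j .\]
By \eqref{class} and the independence of the $[E_j]$, we have $k_j(a)=O(\deg a)$. So the $S_af$ with $a\in A(L)$ lie in $H^0(X,H+CLE)$, a space of dimension $O(L^m)$.

\emph{Finiteness.} Give $V$ a scalar product and let $w$ be a unit vector. By Proposition \ref{many}, there is a non-trivial linear relation among elements $S_af$ for which the numbers $\langle w,a\rangle$ are distinct. Let $b$ be the term of the relation with the largest $\langle w,b\rangle$, and apply $S_{-b}$. This writes $f$ as a linear combination of finitely many $S_af$ with $\langle w,a\rangle<0$.

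By compactness of the unit sphere, there are $\delta>0$ and a finite set $A_0\subset A$ such that, for every unit vector $w$,
\[f\in\operatorname{span}\{S_af:a\in A_0,\ \langle w,a\rangle\leq-\delta\}.\]
For $b\in A$ with $|b|$ large, take $w=b/|b|$ and apply $S_b$. Then $S_bf$ is a combination of elements $S_{b+a}f$ with $|b+a|<|b|$. Since $A$ is discrete, the $S_bf$ span a finite dimensional space.

Thus $H^0(X,H)$ lies in a finite dimensional subspace $W_0\subset W$ preserved by all $S_a$. The map $X\dashrightarrow\PP(W_0^*)$ is birational onto its image. It is equivariant because $a^*(f/f')=S_af/S_af'$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{mainOT}]
Let $G$ be the Zariski closure of the image of $NA$ in the projective linear group. It is commutative, and it is connected after replacing $N$ by a multiple. By Proposition \ref{noinv} it has no non-constant rational invariant. So it has a dense orbit, by Rosenlicht's theorem \cite{Ros56}. This orbit is a connected commutative linear group $\GG_a^p\times\GG_m^q$, on which $NA$ acts by translations.

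By Corollary \ref{forms}(2), $q=0$. So $F=\CC(x_1,\dots,x_m)$, where the $dx_i$ are fixed by $NA$. By Corollary \ref{forms}(1), the $x_i$ are affine functions of $z$. Hence $F$ is generated by the linear forms that it contains. These make up a $U$-invariant space. An element of $U$ generating $K$ acts on $z_1,\dots,z_n$ with distinct eigenvalues, so this space is spanned by some of the $z_j$.
\end{proof}

For $m=n$ this proves Theorem \ref{main} for Oeljeklaus--Toma manifolds and for the surfaces $S^0$.

\begin{exa}\label{counter}
Let $K=\QQ(\vartheta)$ with $\vartheta=2^{1/9}$, and let $\sigma_k(\vartheta)=e^{2\pi ik/9}\vartheta$ for $k=0,\dots,4$. Let $u=1+\vartheta^3+\vartheta^6$, a unit with inverse $\vartheta^3-1$. The group $\Gamma=\mathcal O_K\rtimes\langle u\rangle$ acts on $\HH\times\CC^4$ through $\sigma_0,\dots,\sigma_4$. The quotient is an Oeljeklaus--Toma manifold with $s=1$ and $t=4$.

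The maps $\sigma_1,\sigma_2,\sigma_3$ restrict to the three embeddings of $\QQ(\vartheta^3)$. So the image $R$ of $\ZZ[\vartheta^3]$ in the corresponding factor $\CC^3$ is generated by a complex basis, and it is preserved by $u$. For an elliptic curve $E=\CC/(\ZZ+\lambda\ZZ)$ we have $\CC^3/(R+\lambda R)\cong E^3$. Thus $\Gamma$ acts by automorphisms on $X=\PP^1\times E^3\times\PP^1$, and the natural map $\HH\times\CC^4\to X$ is an equivariant local biholomorphism. It defines a $(\Bir(X),X)$-structure for every $E$.
\end{exa}

\section{Inoue surfaces of type $S^\pm$}\label{Splus}
\subsection{Description}
A surface $S^-$ is doubly covered by a surface $S^+$, so we only treat $S^+$. Its group $\Gamma$ is generated by
\begin{align*}
g_0(x,y)&=(\alpha x,\,y+t_0),\\
g_i(x,y)&=(x+a_i,\,y+b_ix+c_i),\quad i=1,2,\\
g_3(x,y)&=(x,\,y+c_3).
\end{align*}
Here $t_0\in\CC$, the other constants are real, and $c_3\neq0$. The vectors $(a_1,a_2)$ and $(b_1,b_2)$ are eigenvectors of a matrix in $\operatorname{SL}_2(\ZZ)$, with irrational eigenvalues $\alpha>1$ and $\alpha^{-1}$.

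We use the following standard facts (see \cite{Ino74} for the construction). The normal subgroup $\Lambda=\langle g_1,g_2,g_3\rangle$ consists of the elements $g_1^ig_2^jg_3^k$, and these are distorted in $\Gamma$. It is a lattice in the real Heisenberg group of maps $(x,y)\mapsto(x+a,y+bx+c)$, and it acts cocompactly on the level sets of $\operatorname{Im}x$. The coefficients $a,b$ define linearly independent homomorphisms $\Lambda\to\RR$, and $a(\Lambda)$ is dense. The finite unramified covers of $S^+$ have no curves, no non-zero holomorphic $1$-forms and no non-zero pluricanonical forms.

Below, $\Lambda'$ denotes a finite index subgroup of $\Lambda$ which is normal in $\Gamma$.

\begin{lem}\label{liouville}
Let $f$ be holomorphic on $\Omega$ and let $\kappa\in\CC$. If $f\circ\gamma=f+\kappa\,b(\gamma)$ for all $\gamma\in\Lambda'$, then $f$ is constant and $\kappa=0$.
\end{lem}
\begin{proof}
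If $\kappa=0$, then $f$ is bounded on vertical lines, so it depends only on $x$. It is constant because $a(\Lambda')$ is dense. In general $\partial_yf$ is invariant, hence constant, and it vanishes because a power of $g_3$ fixes $f$. Then $f'(x)$ is invariant, hence constant, and $f'a=\kappa b$ forces $f'=\kappa=0$.
\end{proof}

\begin{lem}\label{difference}
Let $\psi$ be meromorphic on $\HH$. If $\Delta_i\psi=\psi(x+a_i)-\psi(x)$ is rational for $i=1,2$, then $\psi$ is rational.
\end{lem}
\begin{proof}
By partial fractions, $\CC(x)/\CC[x]$ is a free module over the group algebra of $\ZZ a_1+\ZZ a_2\cong\ZZ^2$. The operators $\Delta_1,\Delta_2$ are coprime elements of this algebra, and $\Delta_1(\Delta_2\psi)=\Delta_2(\Delta_1\psi)$. So there is $r\in\CC(x)$ such that both $\Delta_i(\psi-r)$ are polynomials. A high derivative of $\psi-r$ then has a dense group of real periods, so it is constant.
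\end{proof}

\subsection{Proof of Theorem \ref{main} for Inoue surfaces of type $S^+$}
Fix a triple $(X,\Hol,D)$ with $m=2$.

\subsubsection{The holonomy of $\Lambda$ is infinite}
Suppose, on the contrary, that $D$ descends to $\overline S=\Omega/\Lambda'$ for some $\Lambda'$. Put $p=\operatorname{Re}x$, $t=\operatorname{Im}x$ and $q=\operatorname{Im}(y)/t$. The forms $dp,dq$ descend to $\overline S$. Their classes are the basis $a,b$ of $H^1(\overline S,\RR)$, and $g_0^*$ multiplies them by $\alpha$ and $\alpha^{-1}$.

Let $\beta(t)$ be a smooth probability density with compact support in $\RR_{>0}$. For a closed $2$-current $T$ on $\overline S$ put
\[\Phi(T)=\int T\wedge\beta(t)\,dp\wedge dt,\qquad \Psi(T)=\int T\wedge\beta(t)\,dq\wedge dt.\]
These are the cup products of $[T]$ with $a$ and $b$ on the nilmanifold $\{t=1\}$. So they do not depend on $\beta$, and
\[\Phi\circ g_0^*=\alpha^{-1}\Phi,\qquad\Psi\circ g_0^*=\alpha\Psi.\]
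We have $dp\wedge dt=\frac i2dx\wedge d\bar x$, and no $\Lambda'$-invariant curve is a union of vertical lines. Hence $\Phi>0$ on non-zero effective divisors. As in Proposition \ref{noinv}, $[T_D]$ is rational and $\Phi(T_D)>0$. So the kernel of the cup product with $[T_D]$ is a rational line in $H^1(\overline S,\RR)$. It cannot contain the eigenvector $b$, whose eigenvalue is irrational. Thus $\Psi(T_D)\neq0$.

For a closed positive $(1,1)$-current $T$, the Cauchy--Schwarz inequality gives
\[\Psi(T)^2\leq C\,\Phi(T)\int T\wedge\beta(t)\,i\,\partial q\wedge\bar\partial q.\]
Take $T=(g_0^k)^*T_D$ and apply Lemma \ref{mass}. We obtain $\alpha^{3k}\leq C\deg(g_0^k)$. So for $U=\langle g_0\rangle$ we are in case (b) of Proposition \ref{dich}, with $\chi_1=-\chi_2$ and $h(g_0)\geq3\log\alpha$. But Lemma \ref{vertex}, applied to $\Phi\circ D^*$, gives $h(g_0)=\log\alpha$. This is a contradiction.

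\subsubsection{Recovering the affine coordinates}
Suppose that $X$ is not rational. Then it is birationally ruled over a curve of positive genus, or it has a non-zero pluricanonical form. Accordingly, $\Bir(X)$ acts through a finite group on a non-zero space of holomorphic $1$-forms or of pluricanonical forms (for the latter see \cite[\S14]{Uen75}). Pulling back by $D$ gives such a form on a finite cover of $S^+$, which is impossible. So $X$ is rational.

By Theorem \ref{CC}(2) and \eqref{submult}, $\Hol(\Lambda)$ has bounded degree. Its Zariski closure $G$ in $\Bir(\PP^2)$ is therefore a linear algebraic group \cite[\S2]{BF13}. It is nilpotent, of positive dimension, and normalized by $\Hol(\Gamma)$. Let $Z$ be the identity component of the centre of $G^0$. Its Lie algebra is a non-zero, finite dimensional, $\Gamma$-invariant space of rational vector fields, all fixed by some $\Lambda'$.

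Pull these fields back by $D$. The union of their poles is $\Gamma$-invariant, so it is empty. If $f\partial_x+g\partial_y$ is one of them, then $f\circ\gamma=f$ and $g\circ\gamma=g+b(\gamma)f$ for $\gamma\in\Lambda'$. By Lemma \ref{liouville}, $f=0$ and $g$ is constant. So $Z$ is $\GG_a$ or $\GG_m$, and it is generated by $\partial_y$.

By Rosenlicht's cross-section theorem \cite{Ros56}, $X$ is equivariantly birational to the product of a curve with $Z$. So $F=F^Z(w)$, where $F^Z=\{f\in F:\partial_yf=0\}$, and either $\partial_yw=1$ or $\partial_yw=\kappa w$ with $\kappa\in\CC^*$. The curve is rational because $X$ is. Hence $F^Z=\CC(f(x))$, and $\Gamma$ acts on $f$ by homographies. The Schwarzian derivative of $f$ is invariant under $a(\Lambda)$, hence constant, and equivariance under $g_0$ forces it to vanish. Thus $F^Z=\CC(x)$.

Suppose that $\partial_yw=\kappa w$. Then $w=e^{\kappa y}\phi(x)$ and $r_i=(w\circ g_i)/w\in\CC(x)$. The function $\psi=\phi'/\phi$ satisfies
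\[\Delta_i\psi=-\kappa b_i+r_i'/r_i,\qquad i=1,2.\]
By Lemma \ref{difference}, $\psi$ is rational. Its polynomial part $P$ satisfies $\Delta_iP=-\kappa b_i$. So $P$ is affine and $(b_1,b_2)$ is proportional to $(a_1,a_2)$, which is false.

Therefore $w=y+\psi(x)$ for a meromorphic function $\psi$. Since $w\circ g_i-w\in\CC(x)$, Lemma \ref{difference} shows that $\psi$ is rational. Hence $F=\CC(x,y)$, and Theorem \ref{main} is proved. \qed

\end{document}
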